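\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\trop}{Trop}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Zar}{Zar}
\newcommand{\ptrop}{\trop_{>0}}
\newcommand{\nntrop}{\trop_{\geq 0}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\osig}{\overline{\sigma}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
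\newcommand{\fq}{\mathfrak{q}}

\begin{document}

\title{A short proof of the local finiteness theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of the theorem of Popescu-Pampu and Stepanov
according to which the local tropicalizations of an irreducible formal germ of
dimension $d$ in an affine toric variety are rational polyhedral of pure dimension
$d$. We attach a $d$-dimensional cone of the tropicalization to each valuation ring
containing the ring of the germ. By quasi-compactness of the Riemann--Zariski space,
finitely many of these cones suffice. The argument works over any field, covers the
strata at infinity and needs only textbook commutative algebra. It uses neither
standard bases nor the Bieri--Groves theorem, and thereby solves a problem posed by
the same authors.
\end{abstract}

\maketitle

\tableofcontents

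\section{Introduction}

Let $K$ be a field, $\Gamma$ a pointed affine semigroup and $I$ an ideal of the ring
$K[[\Gamma]]$ of formal power series with exponents in $\Gamma$. The basic example is
$K[[\N^n]]=K[[X_1,\dotsc,X_n]]$. A valuation of $K[[\Gamma]]/I$ with values in
$[0,\infty]$ gives a weight to each monomial, and so determines a point of the
extended cone $\osig=\Hom(\Gamma,[0,\infty])$. These points form the \emph{local
nonnegative tropicalization} $\nntrop(I)$. The valuations which are positive on the
maximal ideal give the \emph{local positive tropicalization} $\ptrop(I)$, which lies in
the interior $\osig^\circ$ of $\osig$.

Both sets were introduced by Popescu-Pampu and Stepanov, whose main result about them
is the \emph{local finiteness theorem} \cite[Theorem~11.9]{PS13}:

\begin{theorem}\label{T:intro}
Suppose that $I$ is prime, and set $d=\dim K[[\Gamma]]/I$. Then:
\begin{enumerate}
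  \item $\nntrop(I)\subseteq\osig$ and $\ptrop(I)\subseteq\osig^\circ$ are rational PL
    conical subspaces of pure dimension $d$;
  \item $\nntrop(I)$ is the closure of $\ptrop(I)$ in $\osig$.
\end{enumerate}
\end{theorem}

The original proof obtains polyhedrality from a theory of universal standard bases
and tropical bases in $K[[\Gamma]]$. It obtains the dimension by degenerating $I$ to
its initial ideals and applying the theorem of Bieri and Groves \cite{BG84} on
subvarieties of tori. Problem~15.2 of \cite{PS13} asks for a proof which does not rely
on the global theory.

We give such a proof, in which polyhedrality, purity and the behavior at infinity all
come from one construction. Set $R=K[[\Gamma]]/I$.

\begin{itemize}
  \item Take a valuation ring containing $R$, and refine the preorder which it induces
    on Laurent monomials as far as is possible with such rings. The monomials which
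    remain units then satisfy algebraic equations modulo those of positive value.
  \item Adjoin to $R$ finitely many monomials, enough to write these equations, and
    complete. The result is a finite extension of a ring $K[[\Lambda]]$, where
    $\Lambda$ is a semigroup of monomials. Comparing dimensions shows that $\Lambda$
    has rank $d$. The monomial valuations of $K[[\Lambda]]$ extend, and fill a
    $d$-dimensional cone of $\nntrop(I)$.
  \item To contain finitely many given monomials is an open condition on a valuation
    ring. By quasi-compactness, finitely many cones are enough.
\end{itemize}

Sections~\ref{S:defs} and~\ref{S:ext} contain the definitions and the classical facts
which we use. The proof is given in Sections~\ref{S:cone} and~\ref{S:main}, and no
result of \cite{PS13} enters it. Earlier work and the sources of the ideas are
discussed in Section~\ref{S:lit}.

\section{Semigroups and local tropicalizations}\label{S:defs}

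In this section we fix the notation and recall from \cite{PS13} the notions which
appear in Theorem~\ref{T:intro}.
\medskip

An {\bf affine semigroup} is a finitely generated subsemigroup $\Gamma$ of a lattice,
containing $0$. We write $M(\Gamma)$ for the group which it generates and set:
$$N(\Gamma)_\R=\Hom(M(\Gamma),\R),\quad
  \sigma(\Gamma)=\Hom(\Gamma,\R_{\geq0}),\quad
  \osig(\Gamma)=\Hom(\Gamma,[0,\infty]),$$
all morphisms sending $0$ to $0$. Thus $\sigma(\Gamma)$ is a rational polyhedral cone in
$N(\Gamma)_\R$, and $\osig(\Gamma)$ is a compact Hausdorff space for the topology of
pointwise convergence.

The semigroup $\Gamma$ is {\bf pointed} if $0$ is its only invertible element. We then
set $\Gamma^+=\Gamma\setminus\{0\}$, and $\osig^\circ(\Gamma)$ denotes the set of
$w\in\osig(\Gamma)$ which are positive on $\Gamma^+$. In this case $\sigma(\Gamma)$ has
dimension $\rk M(\Gamma)$, and its interior is $\sigma(\Gamma)\cap\osig^\circ(\Gamma)$.

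A {\bf face} of $\Gamma$ is a subset $\Phi\ni 0$ such that, for $m,m'\in\Gamma$, one has
$m+m'\in\Phi$ if and only if $m,m'\in\Phi$. The faces are the zero sets in $\Gamma$ of
the elements of $\sigma(\Gamma)$ (see \cite[Section~7.2]{MS05}). A morphism
$\Gamma\to\R\cup\{\infty\}$ is finite exactly on some face $\Phi$. The morphisms with a
given $\Phi$ form the {\bf stratum} of $\Phi$, which we identify with $N(\Phi)_\R$.

\begin{lemma}\label{L:closure}
Let $\Gamma\subseteq Q\subseteq M(\Gamma)$ be affine semigroups. The closure of the cone
$\sigma(Q)$ in $\osig(\Gamma)$ is the image of the restriction map
$\osig(Q)\to\osig(\Gamma)$.
\end{lemma}

\begin{proof}
The image is compact and contains $\sigma(Q)$. Conversely, let $w\in\osig(Q)$ be finite
exactly on the face $\Phi$ of $Q$. Choose a linear form $w_0$ equal to $w$ on $\Phi$, and
$u\in\sigma(Q)$ with zero set $\Phi$. For large $n$ the form $w_0+nu$ is nonnegative on
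the generators of $Q$, and it tends to $w$ pointwise on $Q$.
\end{proof}

A {\bf valuation} of a ring $A$ is a map $v\colon A\to\R\cup\{\infty\}$ such that
$v(0)=\infty$, $v(1)=0$, $v(fg)=v(f)+v(g)$ and $v(f+g)\geq\min\{v(f),v(g)\}$. The prime
ideal $v^{-1}(\infty)$ is allowed to be nonzero. A nonnegative valuation vanishes on
the units of $A$.

Let $\Gamma$ be pointed. The ring $K[[\Gamma]]$ of series $\sum_{m\in\Gamma}a_m\chi^m$ is
the completion of $K[\Gamma]$ at the maximal ideal generated by the $\chi^m$,
$m\in\Gamma^+$. Hence it is a complete Noetherian local ring with residue field $K$, of
dimension $\rk M(\Gamma)$. It is a domain, because for a weight in the interior of
$\sigma(\Gamma)$ the lowest weight parts of series lie in the domain $K[\Gamma]$. Each
$w\in\osig(\Gamma)$ defines a nonnegative {\bf monomial valuation} of $K[[\Gamma]]$:
\begin{equation}\label{E:monomial}
  v_w\Bigl(\sum a_m\chi^m\Bigr)=\min\{w(m)\mid a_m\neq0\}.
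\end{equation}
Indeed, the minimum exists since $w$ takes finitely many values below any real bound,
and $v_w$ is additive on products since the product of the lowest weight parts of two
nonzero series is nonzero.

\begin{definition}\label{D:trop}
Let $I$ be an ideal of $K[[\Gamma]]$, and let $x^m$ be the class of $\chi^m$ in
$R=K[[\Gamma]]/I$. The {\bf weight} of a valuation $v$ of $R$ is the morphism
$m\mapsto v(x^m)$. The set $\nntrop(I)\subseteq\osig(\Gamma)$ consists of the weights of
the nonnegative valuations of $R$. The set $\ptrop(I)$ is the closure in
$\osig^\circ(\Gamma)$ of the set of weights of those which are moreover positive on the
maximal ideal.
\end{definition}

\begin{definition}\label{D:PL}
A subset of $\osig(\Gamma)$ is a {\bf rational PL conical subspace} if it meets each
stratum in a finite, possibly empty, union of rational polyhedral cones. For a subset
of $\osig^\circ(\Gamma)$, the cones are understood to be intersected with
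$\osig^\circ(\Gamma)$.
\end{definition}

\section{Valuation rings and extensions of valuations}\label{S:ext}

In this section we state the classical results on which the proof rests, and deduce
from them two ways of extending a nonnegative valuation.
\medskip

While our valuations are real-valued, our \emph{valuation rings} have arbitrary rank:
a valuation ring of a field $F$ is a subring $V$ which contains $f$ or $f^{-1}$ for each
$f\in F^*$. Its maximal ideal is denoted by $\fm_V$. Its value group $F^*/V^*$ is
totally ordered, hence torsion-free. For a domain $R$, we write $\Zar(R)$ for the set
of valuation rings of its fraction field which contain $R$.

\begin{enumerate}
  \item[(A)] \emph{Existence of valuation rings} \cite[Theorem~10.2]{M86}. If $B$ is a
    subring of a field $F$ and $\fb$ is a proper ideal of $B$, then some valuation ring
    $W$ of $F$ satisfies $B\subseteq W$ and $\fb\subseteq\fm_W$.

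  \item[(B)] \emph{Quasi-compactness} \cite[Theorem~10.5]{M86}. The space $\Zar(R)$ is
    quasi-compact for the topology whose basic open sets are the sets
    $\{V\mid f_1,\dotsc,f_k\in V\}$, with $f_1,\dotsc,f_k$ in the fraction field.

  \item[(C)] \emph{The dimension formula} \cite[Theorems~15.6 and~29.4]{M86}. Let
    $(R,\fm)$ be a complete Noetherian local domain and $S$ a finitely generated
    $R$-subalgebra of its fraction field. If $\fn$ is a prime of $S$ over $\fm$ and
    $S/\fn$ is finite over $R/\fm$, then $\dim S_\fn=\dim R$.

  \item[(D)] \emph{Nakayama's lemma for complete rings} \cite[Theorem~8.4]{M86}. Let
    $A\to B$ be a local morphism of complete Noetherian local rings. If $B/\fm_AB$ is
    finite-dimensional over $A/\fm_A$, then $B$ is a finite $A$-module.
\end{enumerate}

We also use three basic facts without further reference. Integral extensions satisfy
lying-over and preserve dimension. The completion $\widehat A$ of a Noetherian local
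ring $A$ has the same dimension as $A$, and $\fb\widehat A\cap A=\fb$ for each ideal
$\fb$. A real valuation of a field extends to a real valuation of any larger field (use
the Gauss valuation on a transcendence basis; an algebraic extension enlarges the
value group only by torsion).

\begin{lemma}\label{L:ext}
Let $v$ be a nonnegative valuation of a domain $A$. Then $v$ extends to a nonnegative
valuation:
\begin{itemize}
  \item[(i)] of every ring $B\supseteq A$ which is integral over $A$;
  \item[(ii)] of some ring $V\in\Zar(A)$.
\end{itemize}
\end{lemma}

\begin{proof}
Set $\fp=v^{-1}(\infty)$, so that $v$ induces a real valuation of the fraction field
$\kappa(\fp)$ of $A/\fp$.

(i) Choose a prime $\fq$ of $B$ over $\fp$, and extend the valuation to $\kappa(\fq)$. Its
valuation ring is integrally closed and contains $A/\fp$, so it contains $B/\fq$.

(ii) By (A), some $W\in\Zar(A)$ dominates $A_\fp$. Extend the valuation from
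$\kappa(\fp)$ to $W/\fm_W$, and pull it back to a valuation $v'$ of $W$. The ring
$V=\{f\in W\mid v'(f)\geq0\}$ contains $A$ and $\fm_W$. It is a valuation ring: if
$f\notin W$ then $f^{-1}\in\fm_W$, and if $f\in W\setminus V$ then $f\in W^*$ and
$v'(f^{-1})>0$.
\end{proof}

\section{The cone attached to a valuation ring}\label{S:cone}

In this section we carry out the main step of the proof. Starting from any valuation
ring containing the ring of the germ, we construct a cone of the right dimension
inside the tropicalization.
\medskip

\emph{Throughout the section, $\Gamma$ is pointed and $I$ is a prime ideal of
$K[[\Gamma]]$ which contains no monomial.} We set $M=M(\Gamma)$ and $R=K[[\Gamma]]/I$,
and denote by $\fm$, $F$ and $d$ the maximal ideal, the fraction field and the dimension
of $R$. The map $m\mapsto x^m$ extends to a morphism of groups $M\to F^*$. For
$V\in\Zar(R)$, consider the following subsets of $M$:
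$$P(V)=\{m\mid x^m\in V\},\qquad P^+(V)=\{m\mid x^m\in\fm_V\},$$
$$L(V)=\{m\mid x^m\in V^*\}=P(V)\cap(-P(V)).$$
The semigroup $P(V)$ contains $\Gamma$ and is the disjoint union of $L(V)$ and $P^+(V)$.
Its complement in $M$ is $-P^+(V)$. The group $M/L(V)$ embeds in $F^*/V^*$, so it is
torsion-free.

\begin{proposition}\label{P:key}
For each $V_0\in\Zar(R)$ there is an affine semigroup $Q$, with
$\Gamma\subseteq Q\subseteq P(V_0)$, such that:
\begin{itemize}
  \item[(i)] the cone $\sigma(Q)$ has dimension $d$, and its relative interior lies in
    $\osig^\circ(\Gamma)$;
  \item[(ii)] the restriction to $\Gamma$ of every $w\in\osig(Q)$ belongs to $\nntrop(I)$.
\end{itemize}
\end{proposition}

\begin{proof}
Among the rings $V\in\Zar(R)$ with $P(V)\subseteq P(V_0)$, \emph{choose one for which the
rank of $L(V)$ is minimal}. Write $P$, $P^+$, $L$ for $P(V)$, $P^+(V)$, $L(V)$, and let
$J\subseteq\fm_V$ be the $R$-module generated by the $x^m$ with $m\in P^+$.

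\medskip
\emph{Step 1: equations for the invertible monomials.} We claim that for each $l\in L$
there is a polynomial $g_l\in R[t]$ such that:
\begin{equation}\label{E:relation}
  g_l(0)=1\quad\text{and}\quad g_l(x^l)\in J.
\end{equation}
Since $P+P^+\subseteq P^+$, the set $B=R[x^l]+J$ is a subring of $F$, and
$\fb=x^lR[x^l]+J$ is an ideal of $B$. The claim says that $1\in\fb$. If this failed, (A)
would give $W\in\Zar(R)$ with $P^+\cup\{l\}\subseteq P^+(W)$. Taking complements, we would
get $P(W)\subseteq P$, hence $L(W)\subseteq L$, while $l\notin L(W)$. As $M/L(W)$ is
torsion-free, $L(W)$ would have smaller rank than $L$, against the choice of $V$.

It follows that $\Gamma^+\subseteq P^+$. Indeed, for $l\in\Gamma^+\cap L$ the element
$g_l(x^l)\in1+\fm$ would be a unit of $R$ lying in $\fm_V$.

\medskip
\emph{Step 2: the semigroup $Q$.} Choose a splitting $M=L\oplus M'$ and a basis
$l_1,\dotsc,l_k$ of $L$. By Step~1, there is a finite set $E\subseteq P^+$ which contains
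a system of generators of $\Gamma$ and satisfies:
$$g_{l_i}(x^{l_i})\in\sum_{e\in E}Rx^e\qquad(1\leq i\leq k).$$
Let $\Lambda$ be the affine semigroup generated by the projections to $M'$ of the
elements of $E$. These projections lie in $P^+$, so they are nonzero and $\Lambda$ is
pointed. Set:
$$Q=L\oplus\Lambda,\qquad S=R[x^q\mid q\in Q]\subseteq V,\qquad \fn=\fm_V\cap S.$$
We have $E\subseteq Q$, hence $\Gamma\subseteq Q\subseteq P\subseteq P(V_0)$. In particular
$Q$ generates $M$, so $M(\Lambda)=M'$.

Let $\fa\subseteq\fn$ be the ideal of $S$ generated by the $x^m$, $m\in\Lambda^+$. It
contains $x^e$ for all $e\in E$, and therefore it contains $\fm$ and the elements
$g_{l_i}(x^{l_i})$. Thus $S/\fa$ is generated as an algebra over $R/\fm=K$ by the classes
of the $x^{\pm l_i}$. These classes are algebraic over $K$, because $g_{l_i}$ is nonzero
modulo $\fm$. We conclude that:
\begin{equation}\label{E:finite}
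  \dim_K S/\fa<\infty.
\end{equation}
In particular, $\fn$ lies over $\fm$ and $S/\fn$ is finite over $K$. By (C), the
completion $\widehat S$ of the local ring $S_\fn$ has dimension $d$.

\medskip
\emph{Step 3: a finite extension of $K[[\Lambda]]$.} Since $\fa\subseteq\fn$, the
assignment $\chi^m\mapsto x^m$ induces, by completion, a local morphism of $K$-algebras:
$$\phi\colon K[[\Lambda]]\longrightarrow\widehat S.$$
By \eqref{E:finite}, the ring $\widehat S/\fa\widehat S$ equals $S_\fn/\fa S_\fn$ and is
finite-dimensional over $K$. So $\phi$ is finite, by (D).

Let us show that $\phi$ is injective. Let $f\in K[[\Lambda]]$ be nonzero. As $K[\Lambda]$
is Noetherian, there are finitely many distinct monomials
$\chi^{m_1},\dotsc,\chi^{m_p}$ of $f$ such that every monomial of $f$ is divisible by one
of them. Grouping the terms, we can write $f=\sum_j u_j\chi^{m_j}$, where each $u_j$ has
nonzero constant term and is therefore a unit. Since $M'\cap L=0$, the $x^{m_j}$ have
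distinct values in $F^*/V^*$. Number them so that $x^{m_1}$ has the smallest value. If
$\phi(f)=0$, then:
$$x^{m_1}\in(x^{m_2},\dotsc,x^{m_p})\widehat S\cap S_\fn
  =(x^{m_2},\dotsc,x^{m_p})S_\fn\subseteq x^{m_1}\fm_V,$$
where the last inclusion uses $S_\fn\subseteq V$. This gives $1\in\fm_V$, which is absurd.

\medskip
\emph{Step 4: conclusion.} As $\phi$ is finite and injective:
$$\rk M'=\dim K[[\Lambda]]=\dim\widehat S=d.$$
The elements of $\osig(Q)$ vanish on $L$, so $\sigma(Q)$ is identified with
$\sigma(\Lambda)$ and has dimension $d$. A point of its relative interior is positive on
$\Lambda^+$, hence on $E$, hence on $\Gamma^+$. This proves (i).

Let $w\in\osig(Q)$. By Lemma~\ref{L:ext}~(i), the monomial valuation \eqref{E:monomial}
of $K[[\Lambda]]$ defined by $w|_\Lambda$ extends to a nonnegative valuation $v$ of
$\widehat S$. It vanishes on the units $x^l$, $l\in L$, so $v(x^q)=w(q)$ for all $q\in Q$.
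The restriction of $v$ to $R$ has weight $w|_\Gamma$, which proves (ii).
\end{proof}

\begin{example}
Take $R=K[[X_1,X_2,X_3]]/(X_1+X_2-X_3)$, write $x_i=x^{e_i}$ for the class of $X_i$, and
let $V_0$ be the ring of the $\fm$-adic order. The lattice $L(V_0)$ has rank $2$. Set
$y=x_2/x_1$, and refine $V_0$ by comparing series in $x_1,y$ first by their order in $x_1$
and then by the order in $y$ of the leading coefficient. Now $L=\Z(e_3-e_1)$, and
relation \eqref{E:relation} reads $1-x_3/x_1=-y$. We may take
$\Lambda=\N e_1+\N(e_2-e_1)$. Then $\widehat S=K[[x_1,y]]$ and
$\sigma(Q)=\{w_2\geq w_1=w_3\geq0\}$, one of the three maximal cones of the
tropicalization.
\end{example}

\section{The local finiteness theorem}\label{S:main}

In this section we deduce Theorem~\ref{T:intro} from Proposition~\ref{P:key}. We state
it in an explicit form, which spells out the meaning of pure dimension in the presence
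of strata at infinity. We then treat arbitrary ideals.
\medskip

Let $\Gamma$ be a pointed affine semigroup, and write $\sigma$, $\osig$, $\osig^\circ$ for
$\sigma(\Gamma)$, $\osig(\Gamma)$, $\osig^\circ(\Gamma)$. Each prime ideal $I$ of
$K[[\Gamma]]$ determines a face $\Phi(I)=\{m\in\Gamma\mid\chi^m\notin I\}$.

\begin{theorem}\label{T:main}
Let $I$ be a prime ideal of $K[[\Gamma]]$, and let $d=\dim K[[\Gamma]]/I$.
\begin{itemize}
  \item[(i)] There are rational polyhedral cones $\tau_1,\dotsc,\tau_s$ ($s\geq1$) in the
    stratum of $\Phi(I)$, all of dimension $d$ and with relative interiors contained in
    $\osig^\circ$, whose closures in $\osig$ satisfy:
    $$\nntrop(I)=\overline{\tau_1}\cup\dots\cup\overline{\tau_s}.$$
  \item[(ii)] The set $\nntrop(I)$ meets the stratum of $\Phi(I)$ in
    $\tau_1\cup\dots\cup\tau_s$, and every other stratum in a finite, possibly empty,
    union of rational polyhedral cones of dimension less than $d$.
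  \item[(iii)] One has $\ptrop(I)=\nntrop(I)\cap\osig^\circ$, and the closure of this set
    in $\osig$ is $\nntrop(I)$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Set $R=K[[\Gamma]]/I$ and $\Phi=\Phi(I)$. The quotient of $K[[\Gamma]]$ by the
monomials contained in $I$ is $K[[\Phi]]$, so $R$ is the quotient of $K[[\Phi]]$ by a prime
containing no monomial. Extension by $\infty$ embeds $\osig(\Phi)$ as a closed subset of
$\osig$, and respects strata, positivity and the weights of the valuations of $R$. We may
therefore assume that $\Phi=\Gamma$, which is the setting of Section~\ref{S:cone}.

Each semigroup $Q$ given by Proposition~\ref{P:key} is finitely generated, so the set
$\{V\in\Zar(R)\mid Q\subseteq P(V)\}$ is open. By the proposition these sets cover
$\Zar(R)$, and by (B) finitely many of them do, say those of $Q_1,\dotsc,Q_s$. Set
$\tau_i=\sigma(Q_i)$. These cones have the required dimension and relative interiors.
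Proposition~\ref{P:key}~(ii) and Lemma~\ref{L:closure} give
$\overline{\tau_i}\subseteq\nntrop(I)$.

Conversely, let $v$ be a nonnegative valuation of $R$. By Lemma~\ref{L:ext}~(ii), it
extends to a nonnegative valuation $v'$ of some $V\in\Zar(R)$. Choose $i$ with
$Q_i\subseteq P(V)$. Then $q\mapsto v'(x^q)$ is an element of $\osig(Q_i)$ whose
restriction to $\Gamma$ is the weight of $v$. By Lemma~\ref{L:closure}, this weight lies
in $\overline{\tau_i}$.

(ii) The first assertion holds because each $\tau_i$ is closed in its stratum. Let
$\Psi\neq\Phi(I)$ be another face. A valuation of $K[[\Gamma]]/I$ whose weight lies in the
stratum of $\Psi$ is infinite on the ideal $I+(\chi^m\mid m\notin\Psi)$. Hence it is
infinite on a minimal prime $\fp$ of this ideal, and necessarily $\Phi(\fp)=\Psi$. So, in
this stratum, $\nntrop(I)$ coincides with the union of the sets $\nntrop(\fp)$, taken over
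the finitely many such primes. They contain $I$ strictly, and it remains to apply the
first assertion to each of them.

(iii) The maximal ideal of $R$ is generated by the $x^m$, $m\in\Gamma^+$. So a nonnegative
valuation is positive on it if and only if its weight lies in $\osig^\circ$. The weights
of these valuations thus form the set $\nntrop(I)\cap\osig^\circ$. By (i), this set is
closed in $\osig^\circ$, so it equals $\ptrop(I)$. It contains the relative interiors of
the $\tau_i$, so its closure in $\osig$ is $\nntrop(I)$.
\end{proof}

For $\Gamma=\N^n$, Theorem~\ref{T:main} and the next corollary give the three assertions
of \cite[Theorem~1.2]{PS13}. Part (ii) is included for completeness; its proof is
essentially the one in \cite[Section~12]{PS13}. For an ideal $I_0$ of $K[\Gamma]$, the
global tropicalization $\trop(I_0)$ is the closure in $N(\Gamma)_\R$ of the set of finite
weights of the valuations of $K[\Gamma]/I_0$ which are trivial on $K$.

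\begin{corollary}
Let $I$ be any ideal of $K[[\Gamma]]$.
\begin{itemize}
  \item[(i)] The sets $\nntrop(I)$ and $\ptrop(I)=\nntrop(I)\cap\osig^\circ$ are rational
    PL conical subspaces. The finite part $\nntrop(I)\cap\sigma$ is the support of a
    finite rational fan, and $\ptrop(I)\cap\sigma$ is dense in it.
  \item[(ii)] If $I$ is generated by an ideal $I_0$ of $K[\Gamma]$, then $\ptrop(I)$ and
    $\trop(I_0)$ coincide in the interior of $\sigma$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) A valuation which is infinite on $I$ is infinite on one of its finitely many minimal
primes, and Theorem~\ref{T:main} applies to these. A finite union of rational polyhedral
cones in $\sigma$ is the support of a fan, obtained by cutting $\sigma$ along the
hyperplanes which define them.

(ii) Let $v$ be a valuation of $K[\Gamma]/I_0$, trivial on $K$, with weight in the interior
of $\sigma$. It is nonnegative, and there is $\varepsilon>0$ such that
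$v\geq n\varepsilon$ on the $n$-th power of the ideal $(\chi^m\mid m\in\Gamma^+)$ for all
$n$. So $e^{-v}$ is uniformly continuous for the adic topology, and $v$ extends to a
nonnegative valuation of the completion $K[[\Gamma]]/I$. Conversely, a nonnegative
valuation of $K[[\Gamma]]/I$ is trivial on $K$ and pulls back to $K[\Gamma]/I_0$. The two
sets of weights therefore agree in the interior of $\sigma$. By (i) they are closed
there, so taking closures changes nothing.
\end{proof}

\section{Comparison with the literature}\label{S:lit}

In this section we explain how the proof differs from the earlier ones, and where its
ingredients come from.
\medskip

Theorem~\ref{T:intro} is due to Popescu-Pampu and Stepanov \cite{PS13}. Before them, Touda
\cite{To05} had studied the polyhedral structure of the finite part for ideals of
$\mathbb{C}[[X_1,\dotsc,X_n]]$, by means of local Gr\"obner fans. The later accounts
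\cite{CPS21} and \cite{PS25} refer to \cite{PS13} for the theorem. Esterov
\cite[Section~3.1]{Es18} treats analytic germs by observing that the global proofs carry
over.

For polyhedrality, the proof in \cite{PS13} develops a division algorithm in
$K[[\Gamma]]$, universal standard bases and extended tropical bases, and it needs a
theorem of Bergman \cite{Be71} to pass from initial ideals to valuations. For the
dimension, it constructs a degeneration, proves that it is flat with integral and
equidimensional total space, and then invokes \cite{BG84}. None of these steps occurs
here. Proposition~\ref{P:key} replaces them, because it produces cones which lie in the
tropicalization and have dimension $d$ from the outset. On the other hand, our argument
does not yield a tropical basis.

There are related theorems in other settings. Ducros \cite{D12} proves polyhedrality, and
purity away from the boundary, for tropicalizations of compact Berkovich spaces by
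invertible functions. He uses quantifier elimination for valued fields, algebraization
and graded Riemann--Zariski spaces. Ulirsch \cite[Theorem~1.1]{U15} proves polyhedrality
and an upper bound on the dimension for subvarieties of log-regular varieties, building
on the Bieri--Groves theorem.

The ideas combined above have well-known sources. To solve a problem along each
valuation and then appeal to quasi-compactness is Zariski's method \cite{Z44}. Its toric
counterpart, with preorders on a lattice in place of valuations, was developed by Ewald
and Ishida \cite{EI06}, and the compactness of a space of monomial orderings is used in
\cite[Section~9]{PS13}. Step~1 adapts the usual proof that an integral closure is an
intersection of valuation rings; a similar alternative between a valuation and a
relation underlies the work of Bieri and Strebel \cite{BS80}. Geometrically, Step~2 finds
a toric chart in which the strict transform of the germ meets the closed orbit in
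finitely many points, as happens for the maximal cones of Tevelev's tropical
compactifications \cite{Te07} (see also \cite[Theorem~1.2]{U15}). Here such charts are
constructed without any prior knowledge of the tropicalization. The injectivity in
Step~3 plays the role of Abhyankar's inequality \cite{A56}. Finally,
Lemma~\ref{L:ext}~(i) appears in \cite[Section~7]{PS13}, where a monomial valuation is
lifted along a finite extension of a power series ring in order to show that the finite
part of the positive tropicalization is nonempty.

What is new, as far as we know, is the combination of these ideas through a valuation
ring with $L(V)$ of minimal rank, which makes such liftings account for the whole
tropicalization.

\end{document}
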